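\documentclass[amsmath,amssymb,aps,twocolumn]{revtex4}

\newcommand{\sint}{\sum\!\int}
\newcommand{\EE}{{\cal E}}
\newcommand{\OO}{{\cal O}}
\newcommand{\DD}{{\cal D}}
\newcommand{\TT}{{\cal T}}
\newcommand{\HH}{{\sf H}}
\newcommand{\LL}{{\sf L}}
\newcommand{\p}{\partial}

\begin{document}

\title{Positive Energy for Cascading DGP in Any Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend cascading DGP gravity to any codimension by folding the codimension 1 brane into the boundary of a flat simplicial cone, with an induced gravity term on every face. For arbitrary angles and positive Planck masses, we prove that all linear perturbations have non-negative energy if and only if an explicit finite matrix is positive semidefinite on each face. No decoupling limit or expansion in the tension is used. The criterion gives exact critical tensions, and an open set of stable vacua, in every dimension. We also find the exact brane-to-brane amplitude in 6D and for a family of models in each higher dimension.
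\end{abstract}

\maketitle

Extensions of the DGP model \cite{DGP} to higher codimension usually contain a ghost \cite{dubov,gregshif}. De~Rham {\it et al.} \cite{cascade} placed a 3-brane inside a 4-brane in 6D and showed, in a decoupling limit, that a tension $\Lambda>\frac23M_4^2m_6^2$ removes it. A later 6D calculation gave the same bound \cite{dRKT10}. Sbis\`a and Koyama \cite{SK} obtained a different one, nonlinear in $m_6/m_5$, from the kinetic term of one scalar in a 4D limit (see \cite{ENS} for a related model). Less is known above six dimensions. The 7D cascade of \cite{dRKT09} has a ghost; one of the two tensions needed to remove it was estimated there, and the other was left undetermined. The ghost can be avoided by putting a higher dimensional Einstein term on thickened branes \cite{gregshif,degrav}, but this changes the action. Intersecting DGP branes of any codimension were constructed in \cite{CKT}, with their stability left open.

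In this letter we give a necessary and sufficient condition, Eq.~(\ref{criterion}), for the absence of ghosts on a class of exact thin-brane backgrounds in any codimension. It covers all linear perturbations of finite energy, whether or not they couple to the 3-brane.

\section{Scalar and forms}

Let the $n\ge2$ extra dimensions fill the cone
\begin{equation}
{\cal C}=\{y=w_1r_1+\dots+w_nr_n:\ w_j\ge0\}~,
\end{equation}
where the $r_j$ are linearly independent. A face $a$ is spanned by $k$ of the $r_j$ and has worldvolume $\mathbb R^{1,3}\times a$. The face with $k=n$ is the bulk, and the tip, $k=0$, is the visible 3-brane. Each face carries a kinetic term with coefficient $\mu_a>0$, and $\mu_0=M_4^2$ at the tip.

Given $a$, the letter $b$ will run over the faces of dimension $k+1$ that contain it, and $c$ over those of dimension $k+2$. Let $\nu_b$ be the unit vector tangent to $b$, normal to $a$ and pointing out of $b$. These vectors form a basis of the normal space of $a$. The geometry enters only through
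\begin{equation}
L_a=\sum_b\mu_b\,\nu_b~,\qquad Q_a=\sum_b\nu_b\otimes L_b~.
\label{LQ}
\end{equation}
Each $c$ contains two of the $b$, which meet at an angle $0<\theta_c<\pi$ with $\cos\theta_c=\nu_1\cdot\nu_2$. The outward normal to the first of them within $c$ is $(\nu_2-\cos\theta_c\,\nu_1)/\sin\theta_c$. Hence $Q_a$ is symmetric and traceless, and with $s_b=\nu_b\cdot\xi$,
\begin{equation}
Q_a(\xi,\xi)=\sum_c\mu_c\,
\frac{2s_1s_2-(s_1^2+s_2^2)\cos\theta_c}{\sin\theta_c}~.
\label{Q}
\end{equation}

We write $\sint$ for the sum of the integrals over all faces. In each term, indices are tangent to the face and $k,\mu,L,Q$ take their values there. An index $L$ or $\nu$ means contraction with that vector. For tangent vector fields $V_a$, one on each face, Stokes' theorem reads
\begin{equation}
\sint\p\cdot V=\sint\sum_bV_b\cdot\nu_b~.
\label{stokes}
\end{equation}

Consider first a scalar with action $-\frac12\sint\mu(\p u)^2$. Its equation on each face is
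\begin{equation}
Du\equiv\mu\,\Box u-\p_Lu=0~.
\end{equation}
A source at the tip with 4D momentum $p^2>0$ produces a field $u(y)e^{ipx}$, which we normalize to $u(0)=1$. At the tip $-Du=\OO_2u$, where
\begin{align}
\OO_2&=\mu_0p^2+\Sigma(p^2)~,\label{O2}\\
\Sigma&=\min_{u(0)=1}\ \sum_{k\ge1}\int d^ky\,
\mu\left(|\nabla u|^2+p^2u^2\right).\nonumber
\end{align}
Up to a positive factor, the propagator $1/\OO_2$ is a diagonal element of the resolvent of a non-negative self-adjoint operator. It therefore has a positive spectral density, without tachyons, for any $\mu_0>0$ and in the limit $\mu_0\to0$. A single edge $a$ gives $\Sigma\ge\mu_ap$, while a trial function of width $1/p$ gives $\Sigma=O(p)$ at large $p$. Thus $\Sigma/p^2$, whose derivative is negative, runs from $\infty$ to $0$.

For gravity we shall need a similar problem for differential forms on the slice $\mathbb R^3\times{\cal C}$. Fix a 3-momentum $q\ne0$ along $x^3$; complex conjugation of one factor is understood in quadratic expressions. Let $\LL$ be the space of collections of fields, one on each face, with finite norm $\|\Omega\|^2=\sint\mu|\Omega|^2$. A smooth field on the closed cone defines such a collection by pullback. Let $\HH$ be the completion of the smooth fields of bounded support in $y$ under $\|\Omega\|^2+\|\nabla\Omega\|^2$. By (\ref{stokes}), the adjoint of $d$ is
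\begin{equation}
\delta=\delta_0+\iota_L/\mu~,
\end{equation}
where $\delta_0$ is the flat codifferential of the face. The contraction $\iota_L$ uses only boundary values from the faces $b$, so it is bounded from $\HH$ to $\LL$.

We now show that $\DD=d+\delta$ is an isomorphism from $\HH$ to $\LL$. Write $\DD=\DD_0+{\cal R}$, with all $y$ derivatives in $\DD_0$. On a single face $a$, $\DD_0$ is self-adjoint on forms whose pullback to the boundary vanishes, so $(\DD_0\pm i)\Omega=g$ can be solved there for any square integrable $g$. On a bounded convex domain, a form with this boundary condition and with $\Omega$, $d\Omega$, $\delta_0\Omega$ square integrable obeys the Gaffney inequality \cite{mitrea}
\[
\|\nabla\Omega\|\le{\rm const}\,
(\|d\Omega\|+\|\delta_0\Omega\|+\|\Omega\|)~.
\]
Apply it, after a smooth cutoff, on $a\cap\{|y|<R\}$. By scaling the constant is uniform for $R\ge1$, so $\nabla\Omega$ is square integrable on $a$.

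Next continue each component of $\Omega$ across $w_j=0$, evenly if it contains $dw_j$ and oddly if not. Smoothing and cutting off exhibits $\Omega$ as a limit of smooth forms with the same boundary condition. Pull it back along the coordinate projection onto $a$ and multiply by cutoffs in the remaining $w_j$. This extends $\Omega$ to an element of $\HH$ whose pullback vanishes on every face not containing $a$. We can therefore solve $(\DD_0\pm i)\Omega=g$ on all faces, in order of increasing dimension, without disturbing those already treated. Hence $\DD_0\pm i$ maps $\HH$ onto $\LL$.

A dilation of the cone turns $\DD\pm i\lambda$ into $\lambda(\DD_0\pm i+{\cal R}/\lambda)$. Surjectivity is stable under small bounded perturbations, so $\DD\pm i\lambda$ is onto for large $\lambda$, and the symmetric operator $\DD$ is self-adjoint. Finally $\DD\iota_3+\iota_3\DD=\p_3$ gives $\|\DD\Omega\|\ge\frac12|q|\,\|\Omega\|$, so $\DD$ is invertible.

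It follows that $\|d\Omega\|+\|\delta\Omega\|$ is equivalent to the norm of $\HH$. Moreover, if $g\in\LL$ is orthogonal to $d\HH$, as any function is, there is $\Omega\in\HH$ with
\begin{equation}
d\Omega=0~,\qquad\delta\Omega=g~.
\label{hodge}
\end{equation}
Indeed the ranges of $d$ and $\delta$ are orthogonal, so $\Omega=\DD^{-1}g$ has $\|d\Omega\|^2=\langle d\Omega,g\rangle=0$. Both statements hold for any positive weights $\mu_a$.

\section{Gravity}

We give each face its intrinsic Einstein term, with the associated Gibbons--Hawking and corner terms \cite{hayward},
\begin{align}
S=\sint\sqrt{-g}\,\Big[&\frac\mu2R+\sum_b\mu_bK^{(b)}\nonumber\\
&+\sum_c\mu_c(\pi-\theta_c)-\sigma\Big]~.
\label{action}
\end{align}
Here $K^{(b)}_{AB}$ is the extrinsic curvature of $a$ in $b$, and $\sigma_a$ is a constant. The equation on each face is
\begin{align}
\mu G_{AB}&+\sum_b\mu_b\big(K^{(b)}_{AB}-K^{(b)}g_{AB}\big)\nonumber\\
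&+\Big[\sigma-\sum_c\mu_c(\pi-\theta_c)\Big]g_{AB}=T_{AB}~.
\label{eom}
\end{align}
The flat cone is an exact vacuum when $\sigma=\sum_c\mu_c(\pi-\theta_c)$. Its boundary is a folded codimension 1 brane, with the lower branes along the creases. For $n=2$, with equal couplings on the two edges, this is the model of \cite{cascade} with tension $\Lambda=M_6^4(\pi-\theta)$. As in \cite{dRKT10} we keep one copy of the bulk; for two $Z_2$-identified copies, double its coupling.

We hold the faces at fixed coordinates, so that their bending is contained in $h=g-\eta$. Varying the cosine of each angle gives $\sum_c\mu_c\,\delta\theta_c=-\frac12Q\cdot h$, by (\ref{Q}). The linearized left side of (\ref{eom}) is then
\begin{align}
\EE_{AB}&=\mu G^{(1)}_{AB}+\kappa_{AB}
-\big(\kappa^C_C+\tfrac12Q\cdot h\big)\eta_{AB}~,\nonumber\\
\kappa_{AB}&=\tfrac12(\p_Lh_{AB}-\p_Ah_{BL}-\p_Bh_{AL})~.
\label{lin}
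\end{align}

The quadratic action has a useful teleparallel form. For a tensor $e$, not necessarily symmetric, set
\begin{gather}
F_{ABC}=\p_Ae_{BC}-\p_Be_{AC}~,\nonumber\\
v_B=F^A{}_{BA}~,\qquad J_A=\mu v_A-e_{AL}~.
\end{gather}
Let $e_A$ be the vector obtained by taking the second index of $e$ normal to the face, and define
\begin{align}
W(e)=\sint\Big[&\frac\mu8F_{ABC}F^{ABC}-\frac\mu4v_Av^A\nonumber\\
&+\frac12v^Ae_{AL}-\frac14Q(e_A,e^A)\Big]~.
\label{W}
\end{align}
For symmetric $h$, the part of $W(h+e)$ linear in $e$ is
\begin{equation}
\frac12\sint\left[P^{ABC}\p_Ae_{BC}+v^Ae_{AL}-Q(h_A,e^A)\right],
\label{var}
\end{equation}
where $P_{ABC}=\mu F_{ABC}+J_A\eta_{BC}-J_B\eta_{AC}$ and $F,v,J$ are built from $h$. Integration by parts brings in, from each $b$, the boundary values
\begin{align*}
P^{(b)}_{\nu B\nu}&=-\mu_bv_B+h_{BL_b}~,\\
P^{(b)}_{\nu BC}&=\mu_b(\p_\nu h_{BC}-\p_Bh_{C\nu})\\
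&\quad+\eta_{BC}\big[\mu_b(\p^Ah_{A\nu}-\p_\nu h^A_A)-h_{\nu L_b}\big]~.
\end{align*}
After summing over $b$ with (\ref{LQ}), the first cancels the last two terms of (\ref{var}). The second combines with $-\p^AP_{ABC}$ into $2\EE_{BC}$, with no symmetrization needed. Thus
\begin{equation}
W(h+e)=W(h)+W(e)+\sint\EE^{AB}e_{AB}~,
\label{cross}
\end{equation}
and the quadratic action is $-\frac12W(h)$.

Before treating the general case, we exhibit the ghost in an exactly solvable one. Suppose there is a constant vector $\zeta$ with
\begin{equation}
L_a\cdot\zeta=(n-k)\,\mu_a\qquad(1\le k\le n-1)~.
\label{zeta}
\end{equation}
The $n$ conditions with $k=n-1$ merely determine $\zeta$, so in 6D there is no restriction. An example for any $n$ is the right-angled cone with $\mu_a\propto\prod_{j\in a}\lambda_j$ for $k\ge1$, where $\lambda_j>0$ and $\zeta_j=-1/\lambda_j$. By (\ref{LQ}), $Q\zeta=(n-k-1)L$ on every face.

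Let $u$ be the scalar solution above, including its factor $e^{ipx}$. Let $t_{\alpha\beta}$ be a constant symmetric 4D tensor, transverse to $p$, with trace $t$. We try
\begin{equation}
h_{MN}=t_{MN}u-\frac t{n+2}\left(\eta_{MN}u+\zeta_{(M}\p_{N)}u\right).
\end{equation}
With $\Delta_{AB}=\p_A\p_B-\eta_{AB}\Box$, the values of $-2\EE_{AB}$ on $t_{MN}u$, $\eta_{MN}u$ and $\zeta_{(M}\p_{N)}u$ are respectively
\begin{gather*}
t_{AB}Du+t\,(\mu\Delta_{AB}+\eta_{AB}\p_L)u~,\\
[(k+2)\mu\Delta_{AB}+(k+3)\eta_{AB}\p_L]u~,\\
[(L\cdot\zeta)\Delta_{AB}+(n-k-1)\eta_{AB}\p_L]u~.
\end{gather*}
The total is
\[
-2\EE_{AB}=t_{AB}Du+\frac{t}{n+2}\big[(n-k)\mu-L\cdot\zeta\big]\Delta_{AB}u~,
\]
which vanishes on every face except the tip. There we equate $\EE_{\alpha\beta}$ to a conserved source. The transverse traceless part of $t_{\alpha\beta}$ is then that of $2T_{\alpha\beta}/\OO_2$, and $t=(n+2)T/[(n-1)\OO_0]$, where
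\begin{align}
\OO_0&=(\mu_*-\mu_0)\,p^2+\frac{n+2}{2(n-1)}\,\Sigma~,\nonumber\\
\mu_*&=\frac{3\,L_0\cdot\zeta}{2(n-1)}~.
\label{O0}
\end{align}
The exact amplitude between conserved sources is
\begin{equation}
\frac12h_{\alpha\beta}T'^{\alpha\beta}=
\frac{T_{\alpha\beta}T'^{\alpha\beta}-\frac13TT'}{\OO_2}
+\frac{TT'}{6\,\OO_0}~.
\label{amplitude}
\end{equation}

If $\mu_0\le\mu_*$, then $\OO_0$ is a positive multiple of (\ref{O2}) with another non-negative tip coupling, and both terms have positive spectral density. If $\mu_0>\mu_*$, the behavior of $\Sigma/p^2$ gives $\OO_0$ exactly one zero at $p^2>0$, with negative slope. This is a tachyonic ghost. In 6D,
\begin{equation}
\mu_*=\frac{3M_5^6}{M_6^4}\,\tan\frac{\Lambda}{2M_6^4}~.
\end{equation}
Put $m_5=M_5^3/M_4^2$ and $m_6=M_6^4/M_5^3$. For small tension and $p\gg m_6$ we have $\Sigma\simeq2M_5^3p$, and $6\OO_0/M_4^2$ becomes $(9\Lambda/m_6^2M_4^2-6)p^2+24m_5p$. This reproduces the scalar propagator of \cite{cascade}.

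\section{Ghost free cones}

An amplitude on the 3-brane can miss ghosts that live on other faces or decouple from its sources. We therefore drop the assumption (\ref{zeta}) and study the energy of a general perturbation \cite{BD,HW}. We adapt two tools from general relativity: York's decomposition \cite{york} for the kinetic energy, and a linear version of Nester's choice of frame \cite{nester} for the potential energy. Identities are derived for smooth fields and extend to $\HH$ by continuity.

Let $Z_{iI}$ be a spatial 1-form or 2-form, so that $I$ is absent or is a single index. Then
\begin{align}
\sint\big[&\mu(\p_iZ_{jI}\p_jZ_{iI}-\p_iZ_{iI}\p_jZ_{jI})\nonumber\\
&+2Z_{LI}\p_iZ_{iI}-Q(Z_I,Z_I)\big]=0~.
\label{reilly}
\end{align}
To see this, note that the first line is the divergence of $\mu(Z_{jI}\p_jZ_{iI}-Z_{iI}\p_jZ_{jI})$. By (\ref{stokes}) it may be replaced by $Z_{jI}\p_jZ_{LI}-Z_{LI}\p_jZ_{jI}$, since terms with $j=\nu$ cancel and terms with $I=\nu$ vanish by antisymmetry. Adding the next term gives $\p_j(Z_{jI}Z_{LI})$, which a second use of (\ref{stokes}) turns into $Q(Z_I,Z_I)$.

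A velocity $\Phi=(U,\xi)$ consists, on each face, of a symmetric spatial tensor $U_{ij}$ and a normal vector $\xi$, the latter describing the motion of the face. Define
\begin{align}
\TT(\Phi)=\sint\Big[&\frac\mu4(U_{ij}U_{ij}-U_{ii}U_{jj})\nonumber\\
&-U_{ii}\,L\cdot\xi-Q(\xi,\xi)\Big]~,
\end{align}
and use the same letter for the associated bilinear form. For a spatial vector field $N$ let $X_N=(\p_iN_j+\p_jN_i,\,-N^\perp)$. Equations (\ref{stokes}) and (\ref{reilly}) give, for symmetric $\gamma$,
\begin{align}
\TT\big((\gamma,0),X_N\big)&=-\frac12\sint J_i(\gamma)N_i~,\nonumber\\
\TT(X_N)&=\frac12\|dN\|^2~.
\label{XN}
\end{align}
For spatial tensors, $J$ and $W$ are formed on the slice.

Now write $h_{00}=-2\phi$, $h_{0i}=N_i$ and $h_{ij}=\gamma_{ij}$. Then $F_{0ij}=\dot\gamma_{ij}-\p_iN_j$, $F_{ij0}=(dN)_{ij}$ and $F_{0i0}=\dot N_i+2\p_i\phi$. The square of $F_{0i0}$ cancels in (\ref{W}), leaving the term $\frac12F_{0i0}J_i(\gamma)$. Using (\ref{reilly}) and (\ref{XN}), the Lagrangian is, up to a total time derivative,
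\begin{equation}
\frac12\Big[\TT(\Phi)-W(\gamma)-\sint J_i(\gamma)\,\p_i\phi\Big]~,
\end{equation}
with $\Phi=(\dot\gamma,0)-X_N$. The shift and lapse impose the constraints
\begin{equation}
\TT(\Phi,X_{N'})=0~,\qquad\sint J_i(\gamma)\,\p_i\phi'=0
\label{constraints}
\end{equation}
for all $N',\phi'\in\HH$, and the conserved energy is
\begin{equation}
H=\tfrac12\TT(\Phi)+\tfrac12W(\gamma)~.
\end{equation}
Finite energy data are pairs $\gamma\in\HH$, $\Phi\in\LL$ that obey (\ref{constraints}). By a ghost we mean such data with $H<0$. The energies of different 3-momenta add, so we again fix $q\neq0$.

Both terms of $H$ are controlled by one quadratic form on the normal space of each face,
\begin{equation}
\Gamma_a(\xi)=\frac{k+3}{k+2}\,\frac{(L_a\cdot\xi)^2}{\mu_a}-Q_a(\xi,\xi)~.
\label{Gamma}
\end{equation}
We begin with the kinetic term. A face has $k+3$ spatial dimensions. Separating the traceless part $\widehat U$ and completing the square in the trace gives
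\begin{align}
\TT(\Phi)&=\sint\Big[\frac\mu4\widehat U^2+\Gamma(\xi)
-\frac{\mu(k+2)}{4(k+3)}\,\tau^2\Big]~,\nonumber\\
\tau&=U_{ii}+\frac{2(k+3)}{k+2}\,\frac{L\cdot\xi}{\mu}~.
\label{kinetic}
\end{align}
Let $\delta'$ be the codifferential for the weights $\mu'=(k+2)\mu$. These have $L'=(k+3)L$, so that $\tau(X_N)=-2\delta'N$. By (\ref{hodge}) there is a closed $N$ with $\tau(\Phi-X_N)=0$. By (\ref{XN}) and (\ref{constraints}), subtracting this $X_N$ leaves $\TT$ unchanged. The last term in (\ref{kinetic}) is thereby removed, and $\TT(\Phi)\ge0$ if every $\Gamma_a\ge0$.

For the potential term we rotate the frame, replacing $\gamma$ by $e=\gamma+\omega$ with $\omega$ a 2-form. The cross term in the spatial version of (\ref{cross}) vanishes because $\EE$ is symmetric, and (\ref{reilly}) gives $W(\omega)=\frac12\|d\omega\|^2$. Hence
\[
W(e)=W(\gamma)+\tfrac12\|d\omega\|^2~,\qquad J(e)=J(\gamma)+\mu\,\delta\omega~.
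\]
The second constraint says that $J(\gamma)/\mu$ is orthogonal to $d\HH$. By (\ref{hodge}) we can choose a closed $\omega$ with $J(e)=0$, that is, $\mu v_i=L\cdot e_i$. Splitting off the traceless part of $F$ gives $F^2=\widehat F^2+2v^2/(k+2)$, and (\ref{W}) becomes
\begin{equation}
W(\gamma)=\sint\Big[\frac\mu8\widehat F^2+\frac14\sum_i\Gamma(e_i)\Big]~.
\end{equation}
This too is non-negative if every $\Gamma_a\ge0$.

Conversely, suppose that some $\Gamma_a$ has a negative direction. Take $\Phi_0\in\LL$ supported on that face, with $\xi$ along this direction, $\widehat U=0$ and $\tau=0$. Then $\TT(\Phi_0)<0$, and it remains to impose the first constraint.

On the kernel of $\delta'$, $\|dN\|$ is equivalent to the norm of $\HH$. The Riesz theorem therefore provides $N$ in this kernel such that the functional $N'\mapsto\TT(\Phi_0-X_N,X_{N'})$ vanishes on it. Since $\delta'$ maps onto the functions in $\LL$, this functional equals $\frac12\sint\mu'f\,\delta'N'$ for some $f\in\LL$. By (\ref{kinetic}) that is $\TT(Y,X_{N'})$, where $Y=(f\delta_{ij},0)$. Thus $\Phi=\Phi_0-X_N-Y$ and $\gamma=0$ obey (\ref{constraints}). The velocity $\Phi_0-X_N$ has $\tau=0$ and so is $\TT$-orthogonal to $Y$, while $\TT(Y)\le0$. Consequently
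\[
\TT(\Phi)=\TT(\Phi_0)-\tfrac12\|dN\|^2+\TT(Y)<0~.
\]

We have proved our main result. \emph{For any simplicial cone and any positive couplings, all finite energy data have $H\ge0$ if and only if, on every face and for all real $s_b$,}
\begin{align}
&\frac{k+3}{(k+2)\,\mu_a}\Big(\sum_b\mu_bs_b\Big)^2\nonumber\\
&\qquad\ge\sum_c\mu_c\,
\frac{2s_1s_2-(s_1^2+s_2^2)\cos\theta_c}{\sin\theta_c}~.
\label{criterion}
\end{align}
\emph{Otherwise there is a ghost at every nonzero 3-momentum.}

The same condition excludes tachyons. An exponentially growing mode has $H=0$ by conservation. If $H$ is non-negative, the Cauchy--Schwarz inequality makes that mode orthogonal to every solution in energy, and hence in the symplectic product, so it is not a physical mode. As a check on (\ref{criterion}), the solvable models have $\Gamma_0(\zeta)=\frac23(n-1)^2\mu_*(\mu_*/\mu_0-1)$. For $\mu_*>0$ this turns negative exactly when the pole appears in (\ref{amplitude}).

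The criterion is simplest on a symmetric cone, where all $k$-faces have $\mu=M_{k+4}^{k+2}$ and all pairs of edges make the same angle $\theta_0$. The crossover scales are $m_{k+5}=M_{k+5}^{k+3}/M_{k+4}^{k+2}$. Projecting out $k$ edges gives the angle at a $k$-face,
\begin{equation}
\cos\theta_k=\frac{\cos\theta_0}{1+k\cos\theta_0}~.
\label{angles}
\end{equation}
The right side of (\ref{criterion}) is now
\[
\frac{M_{k+6}^{k+4}}{\sin\theta_k}
\Big[\Big(\sum s_b\Big)^2-\big(1+(n-k-1)\cos\theta_k\big)\sum s_b^2\Big].
\]
Here $1+(n-k-1)\cos\theta_k=|\sum\nu_b|^2/(n-k)$ is positive, so directions with $\sum s_b=0$ are always safe. Setting all $s_b$ equal leaves the $n-1$ conditions
\begin{equation}
\tan\frac{\theta_k}2\le\frac{(k+3)(n-k)}{(k+2)(n-k-1)}\,
\frac{m_{k+5}}{m_{k+6}}
\label{symmetric}
\end{equation}
for $k=0,\dots,n-2$. They hold strictly whenever $\theta_0\le\pi/2$ and $m_5\ge m_6\ge\dots\ge m_{n+4}$. Every codimension thus has an open set of stable vacua, which includes nearby cones and couplings without any symmetry.

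In 6D, (\ref{symmetric}) reads
\begin{equation}
\Lambda\ge2M_6^4\arctan\frac{m_6}{3m_5}~.
\label{six}
\end{equation}
The bound of \cite{cascade,dRKT10} is the first term in its expansion for $m_6\ll m_5$. Doubling the bulk gives $4M_6^4\arctan(2m_6/3m_5)$, the value found in \cite{SK} from a 4D limit of the scalar sector. We see that it is the exact threshold for the whole linear theory, including modes that are odd under exchange of the two halves of the 4-brane.

In 7D, three 4-branes of tension $\Lambda_5=M_7^5(\pi-\theta_1)$ meet at the 3-brane. We measure the tension of the latter by the deficit angle it makes in the 5-brane, $\Lambda_4=M_6^4(2\pi-3\theta_0)=\sigma_0-\pi M_6^4$. The vacuum is ghost free exactly when
\begin{align}
\Lambda_5&\ge2M_7^5\arctan\frac{3m_7}{8m_6}~,\nonumber\\
\Lambda_4&\ge M_6^4\Big(2\pi-6\arctan\frac{9m_5}{4m_6}\Big)~,
\end{align}
the two tensions being related by (\ref{angles}). As the cone narrows, $\theta_1$ decreases only to $\pi/3$. A stable symmetric cone therefore exists if and only if $m_7<8m_6/\sqrt3$. This obstruction has no analogue in 6D, where (\ref{six}) can be met for any crossover scales.

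\section{Discussion}

We have reduced the linear stability of cascading gravity on a simplicial cone to the sign of one finite matrix per face. Tension enters only through the angles. In particular, the right-angled cone is the $Z_2^n$ orbifold of Minkowski space cut by $n$ orthogonal tensionless branes, the flat version of the configuration in \cite{CKT}. By (\ref{symmetric}) it is stable for ordered crossover scales, so additional gravitating branes can take the place of tension.

The result has definite limits. For $n\ge3$ our geometry has $n$ half 4-branes ending on the 3-brane, whereas that of \cite{dRKT09} has two. A convex cone with only two edges is a wedge, with no deficit angle at the 3-brane, and the curved backgrounds of \cite{dRKT09} are not covered here. Also, the $n(n-1)/2$ angles determine all the $\sigma_a$, so for $n\ge3$ the flat vacua require relations among the tensions. Finally, the theorem concerns linear perturbations of the thin-brane action (\ref{action}). In the stable range the coefficient of $TT'$ in (\ref{amplitude}), relative to $T_{\alpha\beta}T'^{\alpha\beta}$, exceeds $-1/3$. Recovering general relativity at short distances thus still depends on nonlinear screening, which we have not studied.

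\end{document}
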